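# A short proof that functions cannot be authenticated as black boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barak, Crubillé and Dal Lago proved that a deterministic scheme that tags a function $f:\{0,1\}^n\to\{0,1\}$ after evaluating it at polynomially many points is neither collision resistant nor unforgeable. An efficient adversary, using only the tags, finds two functions with the same tag that are far from each other and from all its queries. Their proof uses the O'Donnell–Saks–Schramm–Servedio inequality, influence estimation, a potential function and concentration bounds. We give a self-contained counting proof in four short steps. Our adversary makes just one random choice: when to stop.

## 1. The theorem and previous work

For $f,g:\{0,1\}^n\to\{0,1\}$, let $H(f,g)$ be the fraction of inputs on which they differ.

In the model of Barak, Crubillé and Dal Lago [2], a tagging scheme with a fixed key is a deterministic strategy on the game
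$$\mathit{LINSOF}_{q,p}\;=\;!_q(\mathbf S[\iota]\multimap\mathbf B)\multimap\mathbf S[p],$$
where $q$ and $p$ are polynomially bounded. Such a strategy adaptively evaluates its argument $f:\{0,1\}^n\to\{0,1\}$ at no more than $q(n)$ points, then returns a tag $F_n(f)\in\{0,1\}^{p(n)}$. The main theorem of [2] is the following.

**Theorem 1** ([2, §4.2]). *For all $q,p$ and $\delta>0$ there are a polynomial $s$ and a polytime probabilistic strategy $\mathsf{coll}_\delta$ on*
$$!_s(\mathit{LINSOF}_{q,p})\multimap(\mathbf S[\iota]\multimap\mathbf B)\otimes(\mathbf S[\iota]\multimap\mathbf B)$$
*with the following property. Against any deterministic strategy on $\mathit{LINSOF}_{q,p}$ computing $\{F_n\}$, and for each sufficiently large $n$, it computes $g,h:\{0,1\}^n\to\{0,1\}$ such that, with probability at least $1-\delta$:*

1. *$H(g,h)\ge 0.1$;*
2. *$F_n(g)=F_n(h)$;*
3. *$H(f,g)\ge0.1$ and $H(f,h)\ge 0.1$ for every $f$ on which $\mathsf{coll}_\delta$ queries its argument.*

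The restriction to large $n$ is implicit in [2], whose proof needs $2^n$ to exceed a polynomial in $n$. It is also necessary: if $q(n),p(n)\ge 2^n$, the tag can be the whole truth table.

The authors of [2] stress a further property. Their adversary is **black-box**: it uses only the tags, and ignores the points at which the scheme evaluates its argument. We treat this as part of the theorem. Without it the problem is much easier (see the remark in Section 3).

**The known proof.** The only proof we know of is the one in [2]. It has four stages.

- The inequality of O'Donnell, Saks, Schramm and Servedio [7] gives an influential variable for any tag bit of large variance.
- The adversary estimates variances and influences by sampling, and repeatedly fixes an influential variable at random.
- A potential function, the average query complexity, shows that all tag bits soon have small variance.
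- Two random completions are output. Chernoff and union bounds give the three conclusions.

Later work treats the related problem of finding certificates for a black-box function. Blanc, Lange and Tan [4] find approximate certificates for most inputs, using Smyth's theorem and a decision tree learner based on noise sensitivity. Blanc, Koch, Lange and Tan [3] show that finding exact certificates of size $q$ requires $\Omega(2^q)$ queries in general.

**What is new.** We give a different black-box adversary whose analysis uses none of these tools and invokes no outside result. It also gives slightly more than Theorem 1.

- The distances are at least $1/4$, and this holds with certainty.
- It makes $O(q^4+q/\delta)$ queries, regardless of the tag length. The bound in [2] grows with $p$.
- It uses $\log_2(q/\delta)+O(1)$ random bits.

**Credit for the ingredients.** Steps 1 and 2 below adapt Nisan's argument with disjoint minimal sensitive blocks [6]. Greedy deletion goes back to Valiant [8] and Angluin [1]. Stopping at a random time is a standard way to use a mistake bound; see Helmbold and Warmuth [5]. Cutting the domain into polynomially many pieces is from [2]. Our contribution is to combine these with a fresh Hadamard codeword in each round. This avoids both the search for an exact certificate and any need for concentration bounds.

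## 2. The proof

Let $F$ map functions $\{0,1\}^n\to\{0,1\}$ to tags. Call $F$ **$q$-local** if for each $f$ there is a set $Q(f)$ of at most $q$ points such that
$$f'=f\text{ on }Q(f)\quad\Longrightarrow\quad F(f')=F(f).\tag{$*$}$$
A deterministic procedure that evaluates $f$ at no more than $q$ points is $q$-local: take $Q(f)$ to be the points it reads. The sets $Q(f)$ appear only in the analysis. We write $\mathbf 0$ for the zero function.

**Theorem 2.** *Let $N,T$ be powers of two with $N(T+2)\le 2^n$, and let $F$ be $q$-local. The algorithm below makes at most $T+q(q+1)N$ black-box queries to $F$ and outputs $g,h$ such that:*

*(a) $F(g)=F(h)=F(\mathbf 0)$ with probability at least $1-2q/T$;*

*(b) on every run and for every queried $f$, each of $H(g,h)$, $H(f,g)$ and $H(f,h)$ is at least $\frac12(1-q^2/N)$.*

### The algorithm

Write an input as $(u,v)$, where $u$ consists of its first $\log_2N$ bits. Call $u$ the **row** of the input. There are $N$ rows, all of the same size.

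For $0\le t\le T+1$, let $\chi_t(v)$ be the inner product modulo 2 of $v$ with the binary expansion of $t$. The expansion fits because $T+2\le 2^n/N$. Note that $\chi_0=0$. If $t\ne t'$, then $\chi_t$ and $\chi_{t'}$ differ on exactly half of all $v$, since flipping a bit of $v$ where $t$ and $t'$ differ exchanges agreement and disagreement.

For a set $A$ of rows, put
$$f_{A,t}(u,v)=\begin{cases}\chi_t(v)&\text{if }u\in A,\\ 0&\text{otherwise.}\end{cases}$$

> **Start.** Query $F(\mathbf 0)$. Let $A$ be the set of all rows. Choose $\tau\in\{1,\dots,T\}$ uniformly.
>
> **Rounds $t=1,\dots,\tau-1$.** Test whether $F(f_{A,t})=F(\mathbf 0)$. If not, call the round *bad* and do the following.
> - Set $B:=A$.
> - While some $u\in B$ satisfies $F(f_{B\setminus\{u\},t})=F(f_{B,t})$, delete the first such $u$ from $B$.
> - Set $A:=A\setminus B$.
>
> **Output** $g=f_{A,\tau}$ and $h=f_{A,\tau+1}$.

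### Proof of Theorem 2

The rounds are deterministic, and $\tau$ only decides when to stop. Consider the *full run*, consisting of rounds $1,\dots,T+1$. The rounds of any actual run are a prefix of it. Let $R(f)$ be the set of rows that meet $Q(f)$, so $|R(f)|\le q$.

**Step 1. A bad round removes at most $q$ rows from $A$.** By $(*)$, any row of $B$ outside $R(f_{B,t})$ can be deleted without changing the tag. So when the while loop ends, $B\subseteq R(f_{B,t})$.

**Step 2. The full run has at most $q$ bad rounds.** Deletions preserve the tag, so the final set $B$ of a bad round has $F(f_{B,t})\ne F(\mathbf 0)$. By $(*)$, $f_{B,t}$ is nonzero at some point of $Q(\mathbf 0)$, so $B$ contains a row of $R(\mathbf 0)$. Thus each bad round permanently removes from $A$ one of the at most $q$ rows of $R(\mathbf 0)$.

**Step 3. The outputs collide.** If neither round $\tau$ nor round $\tau+1$ of the full run is bad, these two rounds test exactly $g$ and $h$, and both tests succeed. Each bad round rules out at most two values of $\tau$. By Step 2, at most $2q$ of the $T$ values are ruled out. This proves (a).

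**Step 4. The outputs are far from each other and from all queries.** By Steps 1 and 2, the final set $A$ has at least $N-q^2$ rows. On each of these rows, $g$ equals $\chi_\tau$, $h$ equals $\chi_{\tau+1}$, and any queried function equals some $\chi_t$ with $0\le t<\tau$. Any two of these three differ on half of the row. This proves (b).

It remains to count queries. The start and the tests use $\tau\le T$ queries. A bad round scans $B$ at most $N$ times, since $B$ shrinks and never becomes empty. By Step 1 at most $q$ rows resist deletion at any moment, so a scan uses at most $q+1$ queries. With at most $q$ bad rounds, the total is at most $T+q(q+1)N$. ∎

## 3. Theorem 1 follows

We only have to choose the parameters and express the algorithm as a strategy.

**The scheme is local.** To *play $f$* in a copy of $\mathit{LINSOF}_{q,p}$ means to respond to each call of the argument function by asking for its input $x$, and to respond to $x$ with $f(x)$. The scheme's final answer is $F_n(f)$. The exponential $!_q$ allows at most $q(n)$ calls. Any $f'$ that agrees with $f$ on their inputs produces the same play, and hence the same tag. So $F_n$ is $q(n)$-local.

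**Parameters.** Assume $\delta<1$, and decrease it to a rational number if necessary. Locality is preserved when $q$ increases, so in choosing parameters we may replace $q$ by a polynomial upper bound with positive integer values. Take the least powers of two with
$$N\ge 2q^2,\qquad T\ge 2q/\delta .$$
Then $N<4q^2$ and $T<4q/\delta$. Theorem 2 applies once $2^n\ge 24q^3/\delta$, which holds for all large $n$. The collision probability is at least $1-\delta$, and all the distances are at least $1/4>0.1$. There are at most $8q^4+4q/\delta$ queries. Let $s$ be a polynomial at least this large.

**The strategy.** At the opponent's first request, $\mathsf{coll}_\delta$ draws $\log_2T$ random bits and runs the algorithm. It makes each query by playing the relevant function in a fresh copy of $\mathit{LINSOF}_{q,p}$. It serves a request in the first output component by asking for the input $x$ and returning $g(x)$. It does the same with $h$ in the second component, using the same $A$ and $\tau$.

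To make the strategy total, let it output zero functions if $n$ is too small or if it would exceed $s(n)$ queries. By Theorem 2, the latter never happens against copies of a deterministic strategy.

Each $f_{B,t}$ is described by an $N$-bit table and the integer $t$, and can be evaluated in polynomial time. The next move is therefore computable in polynomial time by replaying the algorithm on the history. The algorithm's decisions depend only on $\tau$ and on equality tests between tags, so the adversary is black-box. This proves Theorem 1. ∎

In particular, with probability at least $1-\delta$, the pair $(g,F_n(\mathbf 0))$ is a valid forgery on a function far from every query.

**Remark (if the adversary may watch).** The rules of the game let the adversary see where the scheme evaluates its argument, as [2] notes. If it may use this information, one query suffices. Play $\mathbf 0$ and record $Q(\mathbf 0)$. Let $g$ and $h$ vanish on $Q(\mathbf 0)$, and put $g(x)=x_1$ and $h(x)=x_2$ elsewhere. By $(*)$, the functions $\mathbf 0,g,h$ have the same tag. Their pairwise distances are at least $\frac12-q/2^n$. This proves the literal statement of Theorem 1, but not the black-box property.

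**Remark (any target).** For any efficiently computable $f_0$, apply Theorem 2 to the $q$-local map $f\mapsto F(f\oplus f_0)$. Adding $f_0$ preserves distances, so the attack finds distant second preimages of the prescribed function $f_0$.

## 4. The intermediate variance theorem

This section is not needed for Theorem 1. It shows that the same argument also recovers the main technical result of [2, §4.1].

That result concerns a map $G:\{0,1\}^N\to\{0,1\}^L$ whose output bits $G_i$ each have a decision tree of depth at most $q$. It says that fixing some $Lq^2/\varepsilon$ coordinates makes the variance of every $G_i$ at most $\varepsilon$. It also says that such a restriction, on $O(Lq^2/(\varepsilon\delta))$ coordinates, can be found efficiently with probability at least $1-\delta$. We remove $\varepsilon$ and $\delta$ from the size bounds.

**Proposition 3.** *Let $G$ be as above, with $q\ge1$, and let $0<\varepsilon,\delta<1$. An efficient randomized algorithm makes $O(Lq/(\varepsilon\delta)+Lq^2N)$ queries to $G$ and outputs a set $S$ of at most $Lq^2$ coordinates such that, with probability at least $1-\delta$,*
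$$\Pr_x\big[G(x)\ne G(0^N)\ \big|\ x_S=0\big]\le\varepsilon/2,$$
*where $x$ is uniform. In that case two independent samples from this subcube have different values with probability at most $\varepsilon$, and each $G_i$ has variance at most $\varepsilon$ on it.*

*Proof.* Identify strings with subsets of $[N]$, and start with $A=[N]$. In each round, draw a uniform subset $B\subseteq A$. Call the round bad if $G(B)\ne G(\varnothing)$. In that case, pick $i$ with $G_i(B)\ne G_i(\varnothing)$. Delete single elements from $B$ for as long as some deletion preserves $G_i(B)$, and then set $A:=A\setminus B$.

Apply Steps 1 and 2 to $G_i$, with coordinates in place of rows. They show that the final $B$ has at most $q$ elements and that each $i$ is picked at most $q$ times. So there are at most $Lq$ bad rounds, and at most $Lq^2$ coordinates ever leave $A$.

Let $T$ be the least power of two with $T\ge 2Lq/(\varepsilon\delta)$. Choose $\tau\in\{1,\dots,T\}$ uniformly and independently. Stop just before round $\tau$ and output $S=[N]\setminus A$.

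Let $e_t$ be the probability that round $t$ of the unstopped process is bad, conditioned on the earlier rounds. The probability displayed in the statement is $e_\tau$. The sum $\sum_{t\le T}\mathbb E[e_t]$ is the expected number of bad rounds among the first $T$, so
$$\mathbb E[e_\tau]\le Lq/T\le\varepsilon\delta/2 .$$
Markov's inequality gives $\Pr[e_\tau>\varepsilon/2]\le\delta$. As in Theorem 2, there are at most $T+Lq(q+1)N$ queries. ∎

## References

1. D. Angluin. Queries and concept learning. *Machine Learning* 2 (1988), 319–342.
2. B. Barak, R. Crubillé and U. Dal Lago. On higher-order cryptography. *ICALP 2020*, LIPIcs 168, 108:1–108:16. Section numbers refer to the long version, arXiv:2002.07218.
3. G. Blanc, C. Koch, J. Lange and L.-Y. Tan. The query complexity of certification. *STOC 2022*. arXiv:2201.07736.
4. G. Blanc, J. Lange and L.-Y. Tan. Provably efficient, succinct, and precise explanations. *NeurIPS 2021*. arXiv:2111.01576.
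5. D. P. Helmbold and M. K. Warmuth. On weak learning. *Journal of Computer and System Sciences* 50 (1995), 551–573.
6. N. Nisan. CREW PRAMs and decision trees. *SIAM Journal on Computing* 20 (1991), 999–1007.
7. R. O'Donnell, M. Saks, O. Schramm and R. A. Servedio. Every decision tree has an influential variable. *FOCS 2005*, 31–39.
8. L. G. Valiant. A theory of the learnable. *Communications of the ACM* 27 (1984), 1134–1142.
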